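\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\one}{\mathbf 1}
\newcommand{\GO}{\Gamma_\Omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Norm expansion along the diagonal]
{Norm expansion and closed-form Bergman kernels on the square of a
symmetric domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm, Shimorin and Sola expanded the norm of a four-parameter family of
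Bergman spaces on the bidisk along the diagonal, and obtained the reproducing
kernel as a series of integrals. We extend the expansion to
$\Omega\times\Omega$, for every irreducible bounded symmetric domain $\Omega$,
throughout the range where the weight is integrable. For the analogue of the
weight $|z_1-z_2|^{2\theta}$ we evaluate all the constants and sum the series:
the kernel is a single ${}_3F_2$ function of the cross-ratio. For the bidisk,
and for two balls of any dimension, we determine exactly which kernels in the
full family satisfy a linear differential equation with polynomial
coefficients. For all other parameters, no hypergeometric closed form exists.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{The general setup.}
Let $\Omega\subset\C^d$ be an irreducible bounded symmetric domain in its
standard circled realization, with genus $p$, rank $r$ and Jordan triple
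determinant $h(z,w)$. Put $\delta=d/r$. For $\alpha>-1$, let $\dd A_\alpha$ be
the probability measure on $\Omega$ with density proportional to
$h(z,z)^\alpha$. We study the Bergman space on $\Omega\times\Omega$ of the
measure
\begin{equation}\label{weight}
\dd M=|h(z_1,z_2)|^{2\vartheta}\rho(z_1,z_2)^{\theta}\,
\dd A_\alpha(z_1)\,\dd A_\beta(z_2).
\end{equation}
The function $\rho$, defined in Section \ref{s3}, is $|z_1-z_2|^2$ for the
disk, $|\det(z_1-z_2)|^2$ for a domain of tube type, and
$|1-\langle z_1,z_2\rangle|^2-(1-|z_1|^2)(1-|z_2|^2)$ for the ball. With
\eqref{weight} we associate the numbers
\begin{equation}\label{lm}
\lambda=\alpha+\theta+\vartheta+p,\qquad
\mu=\beta+\theta+\vartheta+p,\qquad \nu=\lambda+\mu.
\end{equation}

When $\Omega$ is the disk, these are the spaces of Hedenmalm, Shimorin and Sola
\cite[Section 2]{HSS}, who assume $\theta,\vartheta>-1$ and $\nu>1$. They write
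the squared norm as a sum of squared one-variable Bergman norms on the
diagonal, and the kernel as an infinite series of integrals. We ask whether this
can be done in all dimensions, and when the series can be summed.

\head{The norm expansion}
Theorem \ref{A} gives the expansion of the norm and of the kernel on every
$\Omega$, for a general class of invariant weights. It covers \eqref{weight}
whenever $M$ is finite, and Lemma \ref{range} determines exactly when this is
so. In particular, no lower bound on $\vartheta$ alone is needed. The terms are
indexed by partitions, and the differential operators in them are given in
Proposition \ref{RC}.

\head{Summation of the reproducing kernel}
Our main result, Theorem \ref{B}, concerns $\vartheta=0$. It evaluates every
constant in the norm expansion as a product, and shows that the kernel is
\[
\frac{\mathrm{const}}{h(z_1,w_1)^{\lambda}\,h(z_2,w_2)^{\mu}}\;
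{}_3F_2\left(\begin{matrix}\lambda,\ \mu,\ \theta\\
\nu-\delta,\ \theta+\delta\end{matrix}\,\Big|\,X\right).
\]
Here ${}_3F_2$ is the hypergeometric function attached to $\Omega$, and $X$ is a
cross-ratio of the four points. For the disk and the ball, ${}_3F_2$ is the
classical function and
\begin{equation}\label{X}
X=1-\frac{(1-\langle z_1,w_2\rangle)(1-\langle z_2,w_1\rangle)}
{(1-\langle z_1,w_1\rangle)(1-\langle z_2,w_2\rangle)}.
\end{equation}

One would like such a formula for every $\vartheta$, but this is impossible.
For a ball of any dimension $d\ge1$, Theorem \ref{C} says that the function of
$X$ in the kernel satisfies a linear differential equation with polynomial
coefficients if and only if
\begin{equation}\label{list}
\vartheta\in\{0,1,2,\dots\},\quad\text{or}\quad\alpha=\beta=\vartheta,
\quad\text{or}\quad\alpha+\beta=2\vartheta=-1.
\end{equation}
We do not prove the corresponding classification in rank $r\ge2$.

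\head{Earlier work}
The first expansion of this kind on the bidisk is due to Hedenmalm and Shimorin
\cite{HS}. For product measures, that is, for $\theta=\vartheta=0$, the space is
a tensor product of holomorphic discrete series, and its decomposition is well
understood on every $\Omega$. See Peng and Zhang \cite{PZ}, Kobayashi \cite{K},
Kobayashi and Pevzner \cite{KP}, and Nakahama \cite{N1,N2,N3}. In particular,
the constants in this case were computed in \cite[Section 8]{N2}. We recover
them along the way. The proof of Theorem \ref{A} follows the lowest weight
method of these papers, and the integrals \eqref{Q} are closely related to the
intertwining operators of \cite{N1}. Adachi \cite{A} and Lee and Seo \cite{LS}
study expansions along the diagonal, with invariant weights, on quotients of a
product of two disks or balls. Their kernels are again series of integrals.

In rank one, Lemma \ref{dougall} is a classical very-well-poised summation, and
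sums of this type are familiar in the conformal bootstrap
\cite[Section 4]{SD}. So the bidisk case of Theorem \ref{B} can also be reached
from \cite{HSS} by classical identities. Lemma \ref{gauss} is in the spirit of
Opdam's Gauss summation \cite{O}. The last step of Theorem \ref{C} is an
instance of a principle on reciprocals of recursive sequences found in
\cite{PS}. We give direct proofs of all three. To our knowledge, Theorem
\ref{C} is new even for the bidisk, and Theorem \ref{B} is new for
$\theta\ne0$ and $d\ge2$, apart from the constants in tube type with integer
$\theta$, which follow from \cite{N2}.

\head{Notation}
Points of $\Omega\times\Omega$ are written $z=(z_1,z_2)$ and $w=(w_1,w_2)$,
except in the preliminaries below. The reproducing kernel is denoted by $P$.
All parameters are real.

\section{Bergman spaces with invariant weights}\label{s2}

\noindent\textbf{Preliminaries.}
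We collect standard facts from \cite{L,FK1,FK2}. Let $G$ be the identity
component of the automorphism group of $\Omega$, and $K$ the stabilizer of $0$.
With $a,b$ the root multiplicities, put
\[
q=1+\tfrac a2(r-1),\qquad\text{so that}\qquad \delta=q+b,\quad p=q+\delta.
\]
Let $B(z,w)$ be the Bergman operator and $z^w$ the quasi-inverse. For the ball,
$h(z,w)=1-\langle z,w\rangle$ and $z^w=z/h(z,w)$. In general,
\begin{equation}\label{qi}
h(z,v+w)=h(z,v)\,h(z^v,w),\qquad (z^v)^w=z^{v+w}.
\end{equation}
We abbreviate $h(z)=h(z,z)$ and $B(z)=B(z,z)$. If $z$ has singular values
$t_1,\dots,t_r$, then $h(z)=\prod(1-t_j^2)$, and we put $\tau(z)=\prod t_j^2$.
Let $e$ be a point with all $t_j=1$. For $\xi\in\Omega$, the map
\[
g_\xi(z)=\xi+B(\xi)^{1/2}z^{-\xi}
\]
belongs to $G$ and has inverse $g_{-\xi}$. Moreover $B(\xi)^{1/2}\in K^\C$, and
\begin{equation}\label{tr}
\det g_\xi'(z)=\frac{h(\xi)^{p/2}}{h(z,-\xi)^p},\qquad
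h(g_\xi z,g_\xi w)=\frac{h(\xi)\,h(z,w)}{h(z,-\xi)\,h(-\xi,w)}.
\end{equation}

The space $\cP$ of polynomials on $\C^d$ is the sum of inequivalent irreducible
$K$-modules $\cP_\bm$, indexed by partitions $\bm=(m_1\ge\dots\ge m_r\ge0)$.
The elements of $\cP_\bm$ are homogeneous of degree $|\bm|=\sum m_j$. Let
$d_\bm$ be its dimension, $\pi_\bm$ the projection onto it, and $E_\bm$ its
reproducing kernel for the Fischer norm $\|\cdot\|_F$, so that
$\sum E_\bm(z,w)=\exp\langle z,w\rangle$. Write
\[
(s)_\bm=\prod_{j=1}^r\big(s-\tfrac a2(j-1)\big)_{m_j},\qquad
\GO(s)=\prod_{j=1}^r\Gamma\big(s-\tfrac a2(j-1)\big).
\]
Both are positive for $s>q-1$. The Faraut--Kor\'anyi formula states that
\begin{equation}\label{FK}
h(z,w)^{-s}=\sum_\bn(s)_\bn E_\bn(z,w),\qquad z,w\in\Omega.
\end{equation}
For $s>p-1$ this is the kernel of $A^2(\dd A_{s-p})$, whose squared norm is
$\sum\|\pi_\bn f\|_F^2/(s)_\bn$. Polar coordinates and the beta integral
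\cite[Theorem VII.1.7]{FK2} give, for $x,y>q-1$,
\begin{equation}\label{beta}
\int_\Omega E_\bn(u,u)\,\tau(u)^{y-\delta}h(u)^{x-q}\,\dd A(u)
=\frac{\GO(x)\GO(y)}{\GO(x+y)}\,\frac{(y)_\bn}{(x+y)_\bn}\,E_\bn(e,e).
\end{equation}
Here Lebesgue measure $\dd A$ is normalized so that no further constant appears.

In this section $\lambda,\mu$ are arbitrary, $\nu=\lambda+\mu$, and
\begin{equation}\label{M}
\dd M=W(g_{-z_2}z_1)\,h(z_1)^{\lambda-p}h(z_2)^{\mu-p}\,\dd A(z_1)\dd A(z_2).
\end{equation}
The weight $W\ge0$ is $K$-invariant, and $W^{-\varepsilon}$ is locally
integrable for some $\varepsilon>0$. By H\"older's inequality and
subharmonicity, $A^2(M)$ is then a reproducing kernel Hilbert space. Put
$\omega=Wh^{\lambda-p}$. In the coordinates $z_1=g_\xi(u)$, $z_2=\xi$, formula
\eqref{tr} gives
\begin{equation}\label{coord}
\dd M=\omega(u)\,|h(u,-\xi)|^{-2\lambda}h(\xi)^{\nu-p}\,\dd A(u)\dd A(\xi).
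\end{equation}
Thus $M$ can be finite only if $\nu>p-1$, which we assume from now on.

\head{Unitary operators}
For $g\in G$ and real $s$, let
\[
U^s_gf(z)=\det g'(z_1)^{s/p}\det g'(z_2)^{(\nu-s)/p}f(gz_1,gz_2).
\]
These operators define an action of the universal cover of $G$, and the action
with $s=\lambda$ is unitary on $A^2(M)$. We write $U^s_\xi$ when $g=g_\xi$, and
omit $s$ when $s=\lambda$. On germs at the origin, define
\[
S^s_\xi f(z)=h(z_1,\xi)^{-s}h(z_2,\xi)^{s-\nu}f(z_1^\xi,z_2^\xi).
\]
By \eqref{qi}, $S^s_\xi=\exp L^s_\xi$. The operator $L^s_\xi$ is antilinear in
$\xi$ and raises the degree of a homogeneous polynomial by one. Let
$\partial_\xi$ denote the derivative in the direction $(\xi,\xi)$. Then
\begin{equation}\label{fact}
\begin{gathered}
U^s_\xi f=h(\xi)^{\nu/2}\,S^s_{-\xi}
\big[f(\xi+B(\xi)^{1/2}\cdot\,,\ \xi+B(\xi)^{1/2}\cdot\,)\big],\\
U^s_\xi=I+\partial_\xi-L^s_\xi+O(|\xi|^2).
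\end{gathered}
\end{equation}

\head{The terms of the kernel}
For $\varphi\in\cP$, write $\tilde\varphi(z)=\varphi(z_1-z_2)$. By Schur's lemma
there is $\kappa_\bm>0$, depending on $\nu$, such that the norm
\[
\|\psi\|_{\nu,\bm}^2=\kappa_\bm\int_\Omega
\big\|\psi(\xi)\circ B(\xi)^{1/2}\big\|_F^2\,h(\xi)^{\nu-p}\,\dd A(\xi),
\qquad\psi:\Omega\to\cP_\bm,
\]
agrees with the Fischer norm on constant functions $\psi$. Define
\begin{equation}\label{Q}
Q^{s,t}_\bm(z,w)=\kappa_\bm\int_\Omega
\frac{E_\bm\big(B(\xi)(z_1^\xi-z_2^\xi),\,w_1^\xi-w_2^\xi\big)\,
h(\xi)^{\nu-p}\,\dd A(\xi)}
{h(z_1,\xi)^s\,h(z_2,\xi)^{\nu-s}\,h(\xi,w_1)^t\,h(\xi,w_2)^{\nu-t}}.
\end{equation}
If $\{\varphi_i\}$ is an orthonormal basis of $\cP_\bm$, this is the same as
\begin{equation}\label{Q2}
Q^{s,t}_\bm(z,w)=\kappa_\bm\int_\Omega\sum_i
U^s_{-\xi}\tilde\varphi_i(z)\,\overline{U^t_{-\xi}\tilde\varphi_i(w)}\,
\frac{\dd A(\xi)}{h(\xi)^p}.
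\end{equation}
The right hand side is the average over $G$ of a $K$-invariant kernel. Hence
$Q^{s,t}_\bm$ is invariant under $U^s_g\otimes\overline{U^t_g}$. Only
$s=t=\lambda$ occurs in $P$, but the freedom to vary $s$ and $t$ separately
drives all our computations. Put
\[
\Phi^{s,t}_\bm(u,v)=Q^{s,t}_\bm\big((u,0),(v,0)\big).
\]

\begin{lem}\label{shape}
There are numbers $\gamma_{\bm\bn}\ge0$, independent of $s,t$ and real-analytic
in $\nu>p-1$, such that
\begin{equation}\label{Phi}
\Phi^{s,t}_\bm(u,v)=\sum_{|\bn|\ge|\bm|}\gamma_{\bm\bn}
\frac{(s)_\bn(t)_\bn}{(s)_\bm(t)_\bm}\,E_\bn(u,v).
\end{equation}
We have $\gamma_{\bm\bm}=1$ and $\gamma_{0\bn}=1/(\nu)_\bn$. The quotient
$(s)_\bn/(s)_\bm$ is a polynomial whenever $\pi_\bn(\cP\cdot\cP_\bm)\neq0$, and
in particular whenever $\gamma_{\bm\bn}\ne0$.
\end{lem}

\begin{proof}
Expand both sides of $h(u,\xi+\eta)^{-s}=h(u,\xi)^{-s}h(u^\xi,\eta)^{-s}$ by
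\eqref{FK}, and take the component of type $\bm$ in $\eta$. For
$\varphi=E_\bm(\cdot,\eta)$, and hence for all $\varphi\in\cP_\bm$, this gives
\[
(s)_\bm\,h(u,\xi)^{-s}\varphi(u^\xi)
=\sum_\bn(s)_\bn\,\pi_\bn\big[\varphi(u)\exp\langle u,\xi\rangle\big].
\]
The Taylor coefficients of $h(u,\xi)^{-s}\varphi(u^\xi)$ are polynomials in $s$,
which proves the divisibility statement. Inserting the identity in \eqref{Q2},
we obtain \eqref{Phi}, with
\[
\sum_\bn\gamma_{\bm\bn}E_\bn(u,v)=\kappa_\bm\int_\Omega
\exp\big(\langle u,\xi\rangle+\langle\xi,v\rangle\big)\,
E_\bm(B(\xi)u,v)\,h(\xi)^{\nu-p}\,\dd A(\xi).
\]
The right hand side is $K$-invariant and positive definite, so it has such an
expansion with $\gamma_{\bm\bn}\ge0$. It is analytic in $\nu$, and its lowest
term is $E_\bm(u,v)$ by the choice of $\kappa_\bm$. The value of
$\gamma_{0\bn}$ follows from the formula for the norm of $A^2(\dd A_{\nu-p})$.
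\end{proof}

For $z,w$ near the origin, we define the pair that plays the role of the
cross-ratio:
\begin{equation}\label{uv}
\mathsf u=(z_1-z_2)^{w_1'},\qquad \mathsf v=w_2'-w_1',\qquad
\text{where } w_j'=w_j^{z_2}.
\end{equation}
For the ball, $\langle\mathsf u,\mathsf v\rangle$ is the number $X$ in
\eqref{X}.

\begin{lem}\label{transf}
For $u\in\Omega$,
\begin{equation}\label{euler}
\Phi^{s,t}_\bm(u,u)=h(u)^{\nu-s-t}\,\Phi^{\nu-s,\nu-t}_\bm(u,u).
\end{equation}
Near the origin,
\begin{align}
\Phi^{s,t}_\bm(u,v)&=(-1)^{|\bm|}h(u,v)^{-s}\,\Phi_\bm^{s,\nu-t}(u^v,-v),
\label{pfaff}\\
Q^{\lambda,\lambda}_\bm(z,w)&=(-1)^{|\bm|}h(z_1,w_1)^{-\lambda}
h(z_2,w_2)^{-\mu}\,\Phi^{\lambda,\mu}_\bm(\mathsf u,\mathsf v).\label{cross}
\end{align}
\end{lem}

\begin{proof}
Write $Q=Q^{s,t}_\bm$. Directly from \eqref{Q},
\[
Q((u,0),(0,v))=(-1)^{|\bm|}\Phi^{s,\nu-t}_\bm(u,v),\qquad
Q((0,u),(0,v))=\Phi_\bm^{\nu-s,\nu-t}(u,v).
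\]
Since $U^s_{-u}f(u,0)=h(u)^{\nu/2-s}f(0,-u)$, the invariance of $Q$ gives
\eqref{euler}.

Next, differentiate the invariance under
$U^s_\xi\otimes\overline{U^t_\xi}$ at $\xi=0$, using \eqref{fact}, and separate
the linear and antilinear parts in $\xi$. Applying $L^s_\xi$ in $z$ is then
seen to equal differentiation in $\bar w$ along $(\xi,\xi)$, and symmetrically
with $z$ and $w$ exchanged. Exponentiation yields, for small arguments,
\begin{align*}
Q(z,(w_1+\xi,w_2+\xi))&=h(z_1,\xi)^{-s}h(z_2,\xi)^{s-\nu}\,
Q((z_1^\xi,z_2^\xi),w),\\
Q((z_1+\xi,z_2+\xi),w)&=h(\xi,w_1)^{-t}h(\xi,w_2)^{t-\nu}\,
Q(z,(w_1^\xi,w_2^\xi)).
\end{align*}
The first identity, with $z=(u,0)$, $w=(0,-v)$ and $\xi=v$, is \eqref{pfaff}.
For \eqref{cross}, use the second with $\xi=z_2$ and then the first with
$\xi=w_1'$. The factors combine by
$h(z_2,w_1)h(z_1-z_2,w_1')=h(z_1,w_1)$.
\end{proof}

\head{The diagonal norm expansion}
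By Schur's lemma there are constants $c_\bm\in(0,\infty]$ with
\[
\int|\tilde\varphi|^2\,\dd M=c_\bm\|\varphi\|_F^2,\qquad
\varphi\in\cP_\bm\setminus\{0\}.
\]
In particular, $c_0$ is the mass of $M$. Summing over an orthonormal basis and
using \eqref{coord}, where $z_1-z_2=B(\xi)^{1/2}u^{-\xi}$, we find
\begin{equation}\label{c}
c_\bm=\frac1{d_\bm\kappa_\bm}\int_\Omega
\Phi^{\lambda,\lambda}_\bm(u,u)\,\omega(u)\,\dd A(u).
\end{equation}

Suppose now that $M$ is finite. Then $A^2(M)$ contains the polynomials. They
are dense, because rotation invariance makes the homogeneous expansion
orthogonal. Unitarity and \eqref{fact} give
$\langle\partial_\xi f,f'\rangle=\langle f,L_\xi f'\rangle$ for polynomials
$f,f'$. The joint kernel of the operators $\partial_\xi$ is
$\cL=\bigoplus\cL_\bm$, where $\cL_\bm=\{\tilde\varphi:\varphi\in\cP_\bm\}$.
Therefore
\begin{equation}\label{split}
\cP\otimes\cP=\cL\oplus\sum_\xi L_\xi(\cP\otimes\cP).
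\end{equation}
This splitting is orthogonal, and it does not depend on $W$.

Let $\Pi_\bm f$ be the element $\varphi\in\cP_\bm$ for which $\tilde\varphi$ is
the $\cL_\bm$-component of $f$. It depends only on the terms of degree $|\bm|$
in $f$, so it makes sense for germs. Put
\[
\cR_\bm f(\xi)=\Pi_\bm\big[f(\xi+\cdot\,,\xi+\cdot\,)\big]\in\cP_\bm,
\qquad\xi\in\Omega.
\]
Thus $\cR_\bm$ is a differential operator with constant coefficients, followed
by restriction to the diagonal.

\begin{thm}\label{A}
If the measure \eqref{M} is finite, then
\[
\|f\|^2_{A^2(M)}=\sum_\bm c_\bm\,\|\cR_\bm f\|^2_{\nu,\bm}
\quad(f\in A^2(M)),\qquad
P(z,w)=\sum_\bm\frac{Q_\bm^{\lambda,\lambda}(z,w)}{c_\bm}.
\]
Near the origin,
\begin{equation}\label{F}
P(z,w)=\frac{F(\mathsf u,\mathsf v)}{h(z_1,w_1)^{\lambda}h(z_2,w_2)^{\mu}},
\qquad F=\sum_\bm\frac{(-1)^{|\bm|}}{c_\bm}\,\Phi^{\lambda,\mu}_\bm,
\end{equation}
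and $F(u,v)=P((u,0),(0,v))$ for all $u,v\in\Omega$.
\end{thm}

\begin{proof}
Consider the span of all $L_{\xi_1}\cdots L_{\xi_k}\tilde\varphi$ with
$\varphi\in\cP_\bm$ and $k\ge0$. It is a module over the Lie algebra of $G$.
By \eqref{split}, it is orthogonal to $\cL_{\bm'}$ for $\bm'\ne\bm$. Moving the
operators $L_\xi$ across the inner product, we see that these modules are
mutually orthogonal. By induction on the degree, they span all polynomials.
Each is irreducible, since a vector of least degree in a nonzero submodule lies
in $\cL_\bm$. Their closures $\cM_\bm$ are therefore irreducible unitary
representations, and $A^2(M)=\bigoplus\cM_\bm$.

The map $\Pi_\bm$ commutes with $K$, hence with $K^\C$, and
$\Pi_\bm S_\xi=\Pi_\bm$ by \eqref{split}. So \eqref{fact} gives
\[
\Pi_\bm U_\xi f=h(\xi)^{\nu/2}\,\cR_\bm f(\xi)\circ B(\xi)^{1/2}.
\]
In particular, $\cR_\bm$ vanishes on $\cM_{\bm'}$ for $\bm'\ne\bm$. The
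coordinates of the left hand side are matrix coefficients:
\[
\langle\Pi_\bm U_\xi f,\varphi_i\rangle_F
=c_\bm^{-1}\langle U_\xi f,\tilde\varphi_i\rangle.
\]
For $f=\tilde\varphi\in\cL_\bm$ we have $\cR_\bm f\equiv\varphi$, so they are
square integrable against $h^{-p}\dd A$.

We now use the orthogonality relations. If an irreducible unitary
representation has a nonzero matrix coefficient that is square integrable
modulo the centre, then
$\int|\langle U_gf,f'\rangle|^2\dd g=C\|f\|^2\|f'\|^2$ for all $f,f'$. It
follows that $\|\cR_\bm f\|^2_{\nu,\bm}$ is a constant multiple of $\|f\|^2$ on
$\cM_\bm$. Taking $f\in\cL_\bm$ shows that the constant is $1/c_\bm$. This
proves the norm expansion.

If $k_w$ is the kernel function of $\cM_\bm$, then
$\langle U_\xi k_w,\tilde\varphi_i\rangle
=\overline{U_{-\xi}\tilde\varphi_i(w)}$. Polarizing the norm identity and using
\eqref{Q2}, we get $\langle k_w,k_z\rangle=Q_\bm^{\lambda,\lambda}(z,w)/c_\bm$.
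The remaining assertions follow from Lemma \ref{transf} and its proof.
\end{proof}

For the disk and the weight \eqref{weight}, this is the pair of expansions in
\cite{HSS}.

\section{The reproducing kernel in closed form}\label{s3}

\noindent\textbf{Preliminaries.}
Define
\[
\rho(z_1,z_2)=|h(z_1,z_2)|^2\,\tau(g_{-z_2}z_1).
\]
In tube type, with Jordan determinant $\Delta$, we have $\tau=|\Delta|^2$,
$\Delta(u^v)=\Delta(u)/h(u,v)$ and
$\Delta(B(\xi)^{1/2}u)=h(\xi)\Delta(u)$. Hence $\rho=|\Delta(z_1-z_2)|^2$ in
that case.

From now on $M$ is the measure \eqref{weight}, with $\alpha,\beta>-1$. By
\eqref{tr} and \eqref{beta}, it has the form \eqref{M}, with $\lambda,\mu$ as in
\eqref{lm} and
\[
\omega=C_\alpha C_\beta\,\tau^\theta h^\alpha,\qquad
C_\alpha=\frac{\GO(\alpha+p)}{\GO(\delta)\GO(\alpha+q)}.
\]
By Stirling's formula,
\begin{equation}\label{stir}
|(s)_\bn|\le C(s)\,(q)_\bn\prod_j(1+n_j)^{s-q},
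\end{equation}
and the reverse inequality holds, with another constant, if $s>q-1$.

\begin{lem}\label{range}
The measure \eqref{weight} is finite if and only if $\theta>-1-b$ and
$\nu>p-1$.
\end{lem}

\begin{proof}
We know that $\nu>p-1$ is necessary. Since $\Phi_0^{\lambda,\lambda}(u,u)\ge1$,
formula \eqref{c} shows that $\omega$ must be integrable, which means
$\theta>-1-b$. Conversely, under these conditions \eqref{c} and \eqref{beta}
show that $c_0$ is a finite multiple of
\[
\sum_\bn\frac{(\lambda)_\bn^2\,(\theta+\delta)_\bn}
{(\nu)_\bn\,(\alpha+\theta+p)_\bn}\,E_\bn(e,e).
\]
By \eqref{stir}, this series is dominated by a multiple of
$\sum(q)_\bn^2E_\bn(e,e)/(3q+\beta)_\bn$. By \eqref{FK} and \eqref{beta}, with
$y=q$ and $x=2q+\beta$, the latter is a multiple of
$\int\tau^{-b}h^\beta\dd A<\infty$.
\end{proof}

We call such parameters \emph{admissible}.

\head{A Gauss summation}
For $s,t>q-1$, let $I_\bm(s,t)\in(0,\infty]$ be the sum of the series
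\eqref{Phi} at $u=v=e$. It is symmetric in $s$ and $t$. Termwise integration by
\eqref{beta} gives, when $s$, $y$ and $t-y$ all exceed $q-1$,
\begin{equation}\label{int}
\int_\Omega\Phi^{s,t}_\bm(u,u)\,\tau(u)^{y-\delta}h(u)^{t-y-q}\,\dd A(u)
=\frac{\GO(y)\GO(t-y)}{\GO(t)}\,\frac{(y)_\bm}{(t)_\bm}\,I_\bm(s,y).
\end{equation}

\begin{lem}\label{gauss}
On the triangle where $s$, $y$ and $\nu-s-y$ exceed $q-1$, the quantity
\[
\frac{\GO(\nu-s)\,\GO(\nu-y)}{\GO(\nu-s-y)}\,
(\nu-s)_\bm(\nu-y)_\bm\,I_\bm(s,y)
\]
is independent of $s$ and $y$.
\end{lem}

\begin{proof}
Let $(s,y)$ and $(s',y)$ lie in the triangle, and take $t=\nu-s'$ in
\eqref{int}. By \eqref{euler}, the function
$\Phi_\bm^{s,\nu-s'}(u,u)h(u)^{-s'}$ is symmetric in $s$ and $s'$. So the left
hand side of \eqref{int} is symmetric in $s$ and $s'$, and hence so is the
right. This says that the displayed quantity does not depend on $s$. By
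symmetry it does not depend on $y$ either.
\end{proof}

\head{The constants}
Let $m_j'$ be the number of indices $i$ with $m_i\ge j$, and put
\begin{equation}\label{H}
H_\bm(\nu)=\prod_{i=1}^r\prod_{j=1}^{m_i}
\Big(\nu+m_i+j-2-\frac a2(m_j'+i-2)\Big).
\end{equation}
This is positive for $\nu>p-1$. In rank one, $H_N(\nu)=(\nu+N-1)_N$.

\begin{lem}\label{const}
For admissible parameters with $\vartheta=0$,
\begin{equation}\label{cm}
c_\bm=A\,\frac{H_\bm(\nu)}{(\lambda)_\bm(\mu)_\bm}\,
\frac{(\theta+\delta)_\bm\,(\nu-\delta)_\bm}
{(\delta)_\bm\,(\nu-\theta-\delta)_\bm},
\end{equation}
where
\begin{equation}\label{Aconst}
A=\frac{\GO(\alpha+p)\,\GO(\beta+p)\,\GO(\theta+\delta)\,\GO(\nu-\delta)}
{\GO(\lambda)\,\GO(\mu)\,\GO(\delta)\,\GO(\nu-\theta-\delta)}.
\end{equation}
\end{lem}

\begin{proof}
Put $y=\theta+\delta>q-1$. Then $\lambda-y=\alpha+q$ and
$\nu-\lambda-y=\beta+q$. So we may evaluate \eqref{c} by \eqref{int}, with
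$s=t=\lambda$, and then apply Lemma \ref{gauss}. The result is \eqref{cm} with
some function $\tilde H_\bm(\nu)$ of $\nu$ alone in place of $H_\bm(\nu)$. The
admissible parameters form an open convex set, on which $c_\bm$ is finite and
hence real-analytic. It is therefore enough to prove $\tilde H_\bm=H_\bm$ for
large $\nu$.

Taking $\theta=0$, we get $\tilde H_0=1$ and
\begin{equation}\label{prod}
\|\tilde\varphi\|^2_{A^2(\dd A_{\lambda-p}\otimes\dd A_{\mu-p})}
=\frac{\tilde H_\bm(\nu)}{(\lambda)_\bm(\mu)_\bm}\,\|\varphi\|_F^2,
\qquad\varphi\in\cP_\bm,\quad\lambda,\mu>p-1.
\end{equation}
Let $\bm$ have $\ell\ge1$ nonzero parts. The Peirce $2$-space $V'$ of a
tripotent of rank $\ell$ is of tube type, of rank $\ell$, and has the same $a$
if $\ell\ge2$. Composition with the orthogonal projection onto $V'$ embeds
$\cP_\bk(V')$ isometrically in $\cP_\bk$. So \eqref{prod} may be computed in
$V'$, and we may assume that $\Omega$ is of tube type and $r=\ell$.

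Write $\bm=\bk+\one$, where $\one=(1,\dots,1)$. For $\varphi\in\cP_\bk$ we have
$\Delta\varphi\in\cP_\bm$ and
\[
\|\Delta\varphi\|_F^2=\frac{(q)_\bm}{(q)_\bk}\,\|\varphi\|_F^2.
\]
Indeed, $|\Delta|=1$ on the Shilov boundary, and the squared Hardy norm on
$\cP_\bn$ is $\|\cdot\|_F^2/(q)_\bn$. Now compute $c_\bk$ for $\theta=1$ in two
ways. One is \eqref{cm}. The other is \eqref{prod}, applied to $\Delta\varphi$
with parameters $\lambda-1,\mu-1$. Since
$\GO(s+1)(s+1)_\bk=\GO(s)(s)_\bm$, comparison gives
\[
\tilde H_\bm(\nu-2)=\tilde H_\bk(\nu)\,\frac{(\nu-q-1)_\bm}{(\nu-q-1)_\bk}.
\]
Equivalently,
\[
\tilde H_\bm(\nu)=\tilde H_\bk(\nu+2)\prod_{i=1}^\ell
\Big(\nu+m_i-1-\frac a2(\ell+i-2)\Big).
\]
The product \eqref{H} obeys the same recursion, as one sees by removing the
factors with $j=1$. Induction on $|\bm|$ finishes the proof.
\end{proof}

The differential operators can now be written out, for every weight in Theorem
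\ref{A}. They are the Rankin--Cohen operators of \cite{PZ}.

\begin{prop}\label{RC}
Let $f^\xi_{\bk\bl}$ be the component in $\cP_\bk\otimes\cP_\bl$ of the Taylor
series of $f$ at $(\xi,\xi)$. Then, as a polynomial in $u$,
\[
\cR_\bm f(\xi)=\frac1{H_\bm(\nu)}\sum_{|\bk|+|\bl|=|\bm|}
\frac{(\lambda)_\bm(\mu)_\bm}{(\lambda)_\bk(\mu)_\bl}\,
\pi_\bm\big[f^\xi_{\bk\bl}(u,-u)\big].
\]
In each nonzero term, the quotient is a polynomial in $\lambda,\mu$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{shape}. For $\lambda,\mu>p-1$,
compute $\Pi_\bm$ with the product measure. In the Fischer inner product, the
adjoint of $\varphi\mapsto\tilde\varphi$ is $f\mapsto f(u,-u)$, so \eqref{prod}
gives the formula. In general, $\Pi_\bm$ is characterized by
$\Pi_\bm L_\xi=0$ and $\Pi_\bm\tilde\varphi=\pi_\bm\varphi$. For the proposed
expression, multiplied by $H_\bm(\nu)$, these are polynomial identities in
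$\lambda,\mu$. They hold on an open set, and hence always.
\end{proof}

\head{The expression for the reproducing kernel}
One more identity is needed to sum the series \eqref{F}.

\begin{lem}\label{dougall}
If $\nu>p-1$, $y>q-1$ and $\nu-x>q-1$, then
\[
\sum_\bm(-1)^{|\bm|}\,\frac{\gamma_{\bm\bn}}{H_\bm(\nu)}\,
\frac{(x)_\bm(\nu-y)_\bm}{(\nu-x)_\bm(y)_\bm}
=\frac{(y-x)_\bn}{(\nu-x)_\bn\,(y)_\bn}.
\]
\end{lem}

\begin{proof}
Suppose first that $y$ and $\nu-y$ exceed $p-1$. Apply Theorem \ref{A} to the
product measure with $(\lambda,\mu)=(y,\nu-y)$, whose kernel is
$h(z_1,w_1)^{-y}h(z_2,w_2)^{y-\nu}$. Put $z_2=w_2=0$ and compare coefficients
of $E_\bn$. This gives
\[
\sum_\bm\frac{(\nu-y)_\bm}{H_\bm(\nu)}\,
\frac{(y)_\bn}{(y)_\bm}\,\gamma_{\bm\bn}=1.
\]
The sum is finite, polynomial in $y$ and analytic in $\nu$. So the identity
holds for all $y$ and all $\nu>p-1$. Multiply by $(x)_\bn E_\bn(u,v)$ and sum
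over $\bn$. As formal power series,
\[
h(u,v)^{-x}=\sum_\bm\frac{(x)_\bm(\nu-y)_\bm}{H_\bm(\nu)}\,
\Phi_\bm^{y,x}(u,v).
\]
Apply \eqref{pfaff} to each term. The substitution $(u,v)\mapsto(u^v,-v)$ is an
involution which turns $h$ into $1/h$, by \eqref{qi}. Hence
\[
h(u,v)^{x-y}=\sum_\bm(-1)^{|\bm|}\frac{(x)_\bm(\nu-y)_\bm}{H_\bm(\nu)}\,
\Phi_\bm^{y,\nu-x}(u,v).
\]
Comparing coefficients of $E_\bn$ gives the lemma.
\end{proof}

\begin{thm}\label{B}
Let $\Omega$ be any irreducible bounded symmetric domain, and suppose that
$\dd M=\rho^\theta\,\dd A_\alpha\,\dd A_\beta$ is finite. Then for
$f\in A^2(M)$,
\[
\|f\|^2=A\sum_\bm\frac{H_\bm(\nu)\,(\theta+\delta)_\bm(\nu-\delta)_\bm}
{(\lambda)_\bm(\mu)_\bm(\delta)_\bm(\nu-\theta-\delta)_\bm}\,
\|\cR_\bm f\|^2_{\nu,\bm},
\]
with $A$ as in \eqref{Aconst}. For all $u,v\in\Omega$,
\[
P((u,0),(0,v))=F(u,v)=\frac1A\sum_\bn
\frac{(\lambda)_\bn(\mu)_\bn(\theta)_\bn}
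{(\nu-\delta)_\bn(\theta+\delta)_\bn}\,E_\bn(u,v).
\]
The full kernel is
$h(z_1,w_1)^{-\lambda}h(z_2,w_2)^{-\mu}F(\mathsf u,\mathsf v)$ near the origin,
with $\mathsf u,\mathsf v$ as in \eqref{uv}, and is the analytic continuation
of this expression elsewhere.
\end{thm}

\begin{proof}
The norm formula is Theorem \ref{A} combined with Lemma \ref{const}. Insert
\eqref{cm} and \eqref{Phi} in \eqref{F}. The coefficient of $E_\bn$ is
$A^{-1}(\lambda)_\bn(\mu)_\bn$ times the sum in Lemma \ref{dougall}, taken with
$x=\delta$ and $y=\theta+\delta$. The resulting series converges on
$\Omega\times\Omega$ by \eqref{stir} and \eqref{FK}.
\end{proof}

\begin{cor}
For the ball of $\C^d$, $d\ge1$, let $\vartheta=0$, $\theta>-d$ and $\nu>d$.
Then, for all $z,w$,
\[
P(z,w)=\frac{A^{-1}}
{(1-\langle z_1,w_1\rangle)^{\lambda}(1-\langle z_2,w_2\rangle)^{\mu}}\;
{}_3F_2\left(\begin{matrix}\lambda,\ \mu,\ \theta\\
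\nu-d,\ \theta+d\end{matrix}\,\Big|\,X\right),
\]
with $X$ as in \eqref{X} and the principal branch on $\C\setminus[1,\infty)$.
\end{cor}

\begin{proof}
Here $E_n(u,v)=\langle u,v\rangle^n/n!$, so we need only check that
$X\notin[1,\infty)$. The function
$\phi(\zeta)=(1-\langle\zeta,w_2\rangle)/(1-\langle\zeta,w_1\rangle)$ maps each
section of the ball by a complex line onto a disk or a point, omitting $0$. By
convexity, $1-X=\phi(z_1)/\phi(z_2)$ does not lie in $(-\infty,0]$.
\end{proof}

\section{Holonomic kernels on a product of two balls}\label{s4}

\noindent\textbf{Preliminaries.}
Let $\Omega$ be the ball of $\C^d$, $d\ge1$. The parameters are admissible, and
$\vartheta$ is arbitrary. Partitions are now integers $N\ge0$, and $F$ is a
power series in $X=\langle u,v\rangle$.

A power series is \emph{holonomic} if it satisfies a nontrivial linear
differential equation with polynomial coefficients. Equivalently, its
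coefficients are \emph{P-recursive}: they satisfy a nontrivial linear recurrence
with polynomial coefficients. Holonomic series are closed under sums, products
and algebraic substitutions, and P-recursive sequences are closed under
products \cite{St}. In particular, any finite sum of products of algebraic
functions and of functions ${}_kF_l$ with algebraic arguments is holonomic. A
sequence is \emph{hypergeometric} if the ratio of consecutive terms is
eventually a nonzero rational function of the index.

We first identify the terms of $F$:
\begin{equation}\label{2F1}
\Phi_N^{s,t}=\frac{X^N}{N!}\,{}_2F_1(s+N,t+N;\nu+2N;X).
\end{equation}
Both sides have the form \eqref{Phi}, have the same leading term, and satisfy
\eqref{euler}. If they first differed in degree $N+k$, then \eqref{euler} would
give $(s+N)_k(t+N)_k=(\nu-s+N)_k(\nu-t+N)_k$ for all $s,t$. This is false at
$s=t=-N$.

\head{Reduction to a Mellin transform}
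For $\operatorname{Re}s$ large, put $J(s)=\int_0^1x^sw(x)\,\dd x$, where
\[
w(x)=(1-x)^{\alpha+\beta+1}\int_0^1\zeta^\alpha(1-\zeta)^\beta
\big[x+(1-x)^2\zeta(1-\zeta)\big]^\vartheta\,\dd\zeta.
\]

\begin{lem}\label{red}
The series $F$ is holonomic if and only if the sequence $1/J(N+\theta+d-1)$,
$N$ large, is P-recursive.
\end{lem}

\begin{proof}
Let $s=N+\theta+d-1$, so that $\lambda+N=s+\alpha+\vartheta+2$ and
$\mu+N=s+\beta+\vartheta+2$. Take $N\ge N_0$, with $N_0$ large. By \eqref{c},
\eqref{2F1} and Euler's integral for ${}_2F_1$, the number
$N!\,d_N\kappa_Nc_N$ is a constant times
\[
\frac{\Gamma(\nu+2N)}{\Gamma(\lambda+N)\Gamma(\mu+N)}
\int_0^1\!\!\int_0^1t^s(1-t)^\alpha\,
\frac{y^{\lambda+N-1}(1-y)^{\mu+N-1}}{(1-ty)^{\lambda+N}}\,\dd t\,\dd y.
\]
The substitution $x=ty(1-y)/(1-ty)$ turns the double integral into
\[
\iint_{0<x<y<1}x^s(y-x)^\alpha(1-y)^\beta
\big[x+(y-x)(1-y)\big]^\vartheta\,\dd y\,\dd x=J(s).
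\]
The sequence $d_N\kappa_N$ depends only on $d$ and $\nu$, and every $\nu>d$
occurs for some admissible parameters with $\vartheta=0$. For those parameters,
$J$ is a multiple of a beta function and $c_N$ is given by \eqref{cm}. So
$d_N\kappa_N$ is hypergeometric. Consequently $c_N/J(s)$ is hypergeometric for
all admissible parameters.

Each term of \eqref{F} is holonomic, so we may discard those with $N<N_0$. Let
$f_n$ be the Taylor coefficients of the remaining sum, and put
\[
f_n^*=\frac{\Gamma(\nu+2n)\,f_n}{\Gamma(\lambda+n)\Gamma(\mu+n)},\qquad
\sigma_N=\frac{(-1)^N\,\Gamma(\nu+2N)}
{N!\,c_N\,\Gamma(\lambda+N)\Gamma(\mu+N)}.
\]
By \eqref{2F1}, $f_n^*=\sum_{N=N_0}^n\binom{\nu-1+2n}{n-N}\sigma_N$. For
$x=y/(1+y)^2$ we have the classical identity
$\sum_k\binom{2k+c}kx^k=(1+y)^{c+1}/(1-y)$. It gives
\[
\sum_{n\ge N_0}f_n^*\Big(\frac y{(1+y)^2}\Big)^n
=\frac{(1+y)^\nu}{1-y}\sum_{N\ge N_0}\sigma_Ny^N.
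\]
Thus $f_n$ is P-recursive exactly when $\sigma_N$ is.
\end{proof}

Near $x=1$, the binomial series gives
\begin{equation}\label{w}
w(x)=Cx^\vartheta(1-x)^{\alpha+\beta+1}\,Y\Big(-\frac{(1-x)^2}{4x}\Big),
\quad
Y(\zeta)=\sum_{j\ge0}\frac{4^j(\alpha+1)_j(\beta+1)_j(-\vartheta)_j}
{j!\,(\alpha+\beta+2)_{2j}}\,\zeta^j,
\end{equation}
with $C>0$. We introduce
\[
Z=s+\vartheta+\tfrac{\alpha+\beta+3}2,\qquad
\eta=\vartheta+1+\tfrac{\alpha+\beta}2,\qquad
\chi(v)=(v+\eta)\Big(v^2-\tfrac{(\alpha-\beta)^2}4\Big).
\]

\begin{lem}\label{rec}
We have $A_+(s)J(s+1)+A_0(s)J(s)+A_-(s)J(s-1)=0$, where
\[
A_\pm=\frac{\chi(\frac12\pm Z)}{2Z(2Z\pm1)},\qquad
A_0=\frac{\alpha+\beta-2\vartheta}4-\frac{\eta(\alpha-\beta)^2}{2(4Z^2-1)}.
\]
In particular, $J$ extends meromorphically to $\C$.
\end{lem}

\begin{proof}
Let $\epsilon_v=\Gamma(Z+\frac12+v)/\Gamma(Z+\frac12-v)$ and
$v_0=-(\alpha+\beta+2)/2$. Termwise integration of \eqref{w} gives an
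asymptotic expansion as $s\to+\infty$:
\begin{equation}\label{asy}
J(s)\sim\Gamma(\alpha+1)\Gamma(\beta+1)\sum_{j\ge0}b_j\,\epsilon_{v_0-j},
\qquad b_j=\frac{(-1)^j(\alpha+1)_j(\beta+1)_j(-\vartheta)_j}{j!}.
\end{equation}
The roots of $\chi$ are $v_0+\alpha+1$, $v_0+\beta+1$ and $v_0-\vartheta$, so
$jb_j=\chi(v_0-j+1)\,b_{j-1}$.

Let $T$ be the shift $s\mapsto s+1$, and $D=A_+(T+1)+A_-(T^{-1}+1)$. Then
\[
D\epsilon_v=\frac{\epsilon_v}{2Z}
\bigg[\frac{\chi(\frac12+Z)}{\frac12+Z-v}
-\frac{\chi(\frac12-Z)}{\frac12-Z-v}\bigg]
=(v+1+\eta)\,\epsilon_v+\chi(v)\,\epsilon_{v-1}.
\]
As $v_0+1+\eta=\vartheta+1$, the operator $D-\vartheta-1$ annihilates the formal
series in \eqref{asy}. Also $A_++A_--\vartheta-1=A_0$. So the left hand side of
the asserted recurrence decays faster than every power of $s$.

To see that it vanishes, consider the Laplace transforms of the functions
$t^{\alpha+\beta+1}\psi(t)$, with $\psi$ real-analytic on $[0,\infty)$ and of at
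most exponential growth. This class contains $J$. It is stable under
$T^{\pm1}$. It is also stable under multiplication by rational functions
bounded at infinity, which amounts to adding a convolution with an exponential
polynomial to a multiple of the function. By Watson's lemma, a member of the
class that decays faster than every power is zero. This applies to
$Z^{-1}(D-\vartheta-1)J$.
\end{proof}

Put $\varrho(s)=J(s+1)/J(s)$. By \eqref{asy}, $\varrho(s)\to1$ as
$s\to+\infty$.

\begin{lem}\label{rat}
The function $\varrho$ is rational if and only if $\vartheta\in\{0,1,2,\dots\}$.
\end{lem}

\begin{proof}
For such $\vartheta$, the expansion \eqref{asy} is finite and exact, and
$J/\epsilon_{v_0}$ is rational.

Conversely, suppose that $p_1(s)J(s+1)=p_0(s)J(s)$, with monic polynomials
$p_0,p_1$ of the same degree $l$. Let $\Theta f=-(xf)'$. Uniqueness of Mellin
transforms, for distributions, gives $p_1(\Theta)[xw]=p_0(\Theta)w$ on $(0,1)$.
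This differential equation has leading coefficient $\pm x^l(x-1)$. Hence $w$
continues analytically along every path that avoids $0$ and $1$. Follow the
upper unit semicircle $x=\exp(i\phi)$. By \eqref{w}, the function
$Y(\sin^2(\phi/2))$ extends analytically across $\phi=\pi$. So, for $\zeta<1$
near $1$, $Y(\zeta)$ is a convergent power series in $\sqrt{1-\zeta}$. Each
derivative $Y^{(k)}$ is therefore either bounded as $\zeta\uparrow1$, or
asymptotic to a nonzero multiple of $(1-\zeta)^{n+1/2-k}$ for some integer
$n\ge0$.

If $\vartheta\notin\{0,1,2,\dots\}$, the coefficients of $Y$ are asymptotic to a
nonzero multiple of $j^{-\vartheta-3/2}$. For $k>\vartheta+\frac12$, the
derivative $Y^{(k)}(\zeta)$ is then asymptotic to a nonzero multiple of
$(1-\zeta)^{\vartheta+1/2-k}$. This forces $\vartheta=n$, a contradiction.
\end{proof}

\head{The classification}
The three lemmas now combine as follows.

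\begin{thm}\label{C}
Let $\Omega$ be the ball of $\C^d$, $d\ge1$, and let the measure \eqref{weight}
be finite. Write its reproducing kernel near the origin as
\[
P(z,w)=(1-\langle z_1,w_1\rangle)^{-\lambda}
(1-\langle z_2,w_2\rangle)^{-\mu}F(X).
\]
Then $F$ is holonomic if and only if one of the conditions \eqref{list} holds.
\end{thm}

\begin{proof}
The coefficient $A_0$ vanishes identically exactly when
$\alpha+\beta=2\vartheta$ and $(2\vartheta+1)(\alpha-\beta)=0$. These are the
last two cases of \eqref{list}. So, under \eqref{list}, either $J(s+1)/J(s)$ or
$J(s+2)/J(s)$ is rational, and $F$ is holonomic by Lemma \ref{red}.

Conversely, suppose that $F$ is holonomic and
$\vartheta\notin\{0,1,2,\dots\}$. We show that $A_0\equiv0$. By Lemma
\ref{red}, there are polynomials $r_j$, not all zero, such that
\begin{equation}\label{recip}
\sum_{j=0}^n\frac{r_j(s)}{J(s+j)}=0
\end{equation}
along a sequence $s_0,s_0+1,s_0+2,\dots$. Multiply by $\prod_jJ(s+j)$ and divide
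by a large power of $s$. We obtain a bounded holomorphic function in a right
half-plane whose zeros violate the Blaschke condition. Hence \eqref{recip}
holds identically.

The function $\varrho$ is meromorphic in $\C$ and, by Lemma \ref{rat}, not
rational. It is therefore transcendental over $\C(s)$. By Lemma \ref{rec}, each
$J(s+j)/J(s)$ is a nonzero polynomial of degree at most one in $\varrho$, with
coefficients in $\C(s)$. Reciprocals of pairwise nonproportional polynomials of
this kind are linearly independent over $\C(s)$. So \eqref{recip} forces two of
them to be proportional. That is, $J(s+k)=R(s)J(s)$ for some $k\ge1$ and some
rational $R$.

Shifting the recurrence of Lemma \ref{rec} by $k$, we get
\begin{multline*}
A_+(s+k)R(s+1)J(s+1)+A_0(s+k)R(s)J(s)\\
+A_-(s+k)R(s-1)J(s-1)=0.
\end{multline*}
Since $\varrho$ is not rational, a relation over $\C(s)$ between $J(s+1)$,
$J(s)$ and $J(s-1)$ is unique up to a factor. If $A_0\not\equiv0$, it follows
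that
\[
\frac{A_+(s+k)\,R(s+1)}{A_+(s)}=\frac{A_0(s+k)\,R(s)}{A_0(s)}.
\]
But $\varrho(s+k)/\varrho(s)=R(s+1)/R(s)$, so the meromorphic function
$\varrho A_+/A_0$ has period $k$. This is impossible: as $s\to+\infty$, we have
$\varrho\to1$ and $A_+\to\infty$, while $A_0$ stays bounded.
\end{proof}

For example, on the bidisk the weight $|z_1-z_2|$ has a ${}_3F_2$ kernel,
whereas the kernel for the weight $|1-z_1\bar z_2|$ is not holonomic.

\begin{thebibliography}{99}

\bibitem{A} M. Adachi, \emph{On weighted Bergman spaces of a domain with
Levi-flat boundary}, arXiv:1703.08165.

\bibitem{FK1} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing
kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990), 64--89.

\bibitem{FK2} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones},
Oxford University Press, 1994.

\bibitem{HS} H. Hedenmalm and S. Shimorin, \emph{Weighted Bergman spaces and the
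integral means spectrum of conformal mappings}, Duke Math. J. 127 (2005),
341--393.

\bibitem{HSS} H. Hedenmalm, S. Shimorin and A. Sola, \emph{Norm expansion along
a zero variety in $\C^d$}, arXiv:math/0608717.

\bibitem{K} T. Kobayashi, \emph{Multiplicity-free theorems of the restrictions
of unitary highest weight modules with respect to reductive symmetric pairs},
Progr. Math. 255, Birkh\"auser, 2008, 45--109.

\bibitem{KP} T. Kobayashi and M. Pevzner, \emph{Inversion of Rankin--Cohen
operators via holographic transform}, arXiv:1812.09733.

\bibitem{LS} S. Lee and A. Seo, \emph{Symmetric differentials and jets extension
of $L^2$ holomorphic functions II: Explicit form}, arXiv:2511.14177.

\bibitem{L} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs},
University of California, Irvine, 1977.

\bibitem{N1} R. Nakahama, \emph{Construction of intertwining operators between
holomorphic discrete series representations}, SIGMA 15 (2019), 036.

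\bibitem{N2} R. Nakahama, \emph{Computation of weighted Bergman inner products
on bounded symmetric domains and Parseval--Plancherel-type formulas under
subgroups}, SIGMA 19 (2023), 049.

\bibitem{N3} R. Nakahama, \emph{Holographic operators for the tensor products of
the spaces of holomorphic functions on Hermitian symmetric spaces of tube type},
arXiv:2603.21472.

\bibitem{O} E. M. Opdam, \emph{An analogue of the Gauss summation formula for
hypergeometric functions related to root systems}, Math. Z. 212 (1993),
313--336.

\bibitem{PZ} L. Peng and G. Zhang, \emph{Tensor products of holomorphic
representations and bilinear differential operators}, J. Funct. Anal. 210
(2004), 171--192.

\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Difference
Equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{SD} D. Simmons-Duffin, \emph{The lightcone bootstrap and the spectrum
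of the 3d Ising CFT}, arXiv:1612.08471.

\bibitem{St} R. P. Stanley, \emph{Differentiably finite power series}, European
J. Combin. 1 (1980), 175--188.

\end{thebibliography}

\end{document}
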